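\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\LL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cV{\mathcal{V}}
\def\cN{\mathcal{N}}
\def\Plo{P^{\mathrm{lo}}}
\def\Phigh{P^{\mathrm{hi}}}
\newcommand{\dn}[1]{[\![#1]\!]}

\begin{document}

\title{Sharp Convergence Rates in Parabolic Homogenization\\ in Lipschitz Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the $O(\e)$ convergence rate, with no logarithmic loss, for parabolic systems with bounded measurable space-time periodic coefficients. It holds in all $C^1$ cylinders, and in all Lipschitz cylinders if the homogenized matrix is symmetric, under Dirichlet or Neumann conditions. The $L^2$ estimate needs only $L^2$ initial data, and there are scale-invariant and pointwise-in-time versions. Without symmetry, every power rate can fail in a square.
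\end{abstract}

\section{\bf Introduction}

This paper determines the order of the homogenization error for $\partial_t+\LL_\e$ when neither the domain nor the data are smooth. Here $0<\e\le1$ and
$$
\LL_\e=-\mathrm{div}\big(A(x/\e,t/\e^2)\nabla\big).
$$
The matrix $A=(a_{ij}^{\alpha\beta})$, with $1\le i,j\le d$, $1\le\alpha,\beta\le m$ and $d\ge2$, is real and measurable, and
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\mu|\xi|^2\ \ (\xi\in\R^{m\times d}),\qquad \|A\|_\infty\le\mu^{-1},\qquad A\text{ is }\mathbb Z^{d+1}\text{-periodic}.
\end{equation}
We write $\LL_0=-\mathrm{div}(\widehat A\nabla)$ for the homogenized operator.

Let $\Omega\subset\R^d$ be a bounded domain, $\Omega_T=\Omega\times(0,T)$ and $S_T=\partial\Omega\times(0,T)$. For $0\le\e\le1$ let $u_\e\in L^2(0,T;H^1(\Omega))$ be the weak solution of
\begin{equation}\label{IBVP}
(\partial_t+\LL_\e)u_\e=F\ \text{ in }\Omega_T,\qquad u_\e(\cdot,0)=h,
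\end{equation}
with one of the lateral conditions
$$
\text{(D)}\quad u_\e=g\ \text{ on }S_T,\qquad\qquad \text{(N)}\quad \frac{\partial u_\e}{\partial\nu_\e}=g\ \text{ on }S_T,
$$
where $\partial/\partial\nu_\e$ is the conormal derivative. Put $\cV=H^1_0(\Omega)$ for (D) and $\cV=H^1(\Omega)$ for (N). We say that (H) holds in any of the following cases:
\begin{itemize}
\item[(H1)] $\Omega$ is Lipschitz and $\widehat A$ is symmetric, that is, $\widehat a_{ij}^{\alpha\beta}=\widehat a_{ji}^{\beta\alpha}$;
\item[(H2)] $\Omega$ is Lipschitz, $m=1$, and the lateral condition is (D);
\item[(H3)] $\Omega$ is $C^1$.
\end{itemize}
The matrix $\widehat A$ is symmetric, for example, if $A^*(y,s)=A(y,-s)$.

For (N) set $\|g\|_{\mathcal G}=\|g\|_{\mathcal G_0}=\|g\|_{L^2(S_T)}$. For (D), extend $g$ by zero to $t<0$, let $\Delta_g(s)=\|g-g(\cdot,\cdot-s)\|_{L^2(S_T)}$, and set
\begin{align*}
\|g\|_{\mathcal G}&=\|g\|_{L^2(0,T;H^1(\partial\Omega))}+\sup_{s>0}s^{-1/2}\Delta_g(s),\\
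\|g\|_{\mathcal G_0}&=\|g\|_{L^2(0,T;H^1(\partial\Omega))}+\Big(\int_0^\infty s^{-2}\Delta_g(s)^2\,ds\Big)^{1/2}.
\end{align*}
Thus $\mathcal G_0$ is the usual space ${}_0H^{1,1/2}(S_T)$. The larger space $\mathcal G$ allows jumps in time and imposes no compatibility at $t=0$.

Our main results follow. In the first three, $C$ depends only on $d$, $m$, $\mu$, $T$ and $\Omega$.

\begin{thm}\label{T1}
Assume \eqref{ell} and {\rm(H)}. Then
\begin{equation}\label{main1}
\|u_\e-u_0\|_{L^2(\Omega_T)}\le C\e\Big\{\|F\|_{L^1(0,T;L^2(\Omega))}+\|h\|_{L^2(\Omega)}+\|g\|_{\mathcal G}\Big\}.
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Assume \eqref{ell} and {\rm(H)}. Let $p=\frac{2d}{d+1}$, $q=\frac{2d}{d-1}$ and $h\in\cV$. Then
\begin{equation}\label{main2}
\|u_\e-u_0\|_{L^2(0,T;L^q(\Omega))}\le C\e\Big\{\|F\|_{L^2(0,T;L^p(\Omega))}+\|h\|_{H^1(\Omega)}+\|g\|_{\mathcal G_0}\Big\}.
\end{equation}
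\end{thm}

\begin{thm}\label{T3}
Assume \eqref{ell} and {\rm(H)}, and let $g=0$. For $0<t\le T$,
\begin{equation}\label{main3}
\|u_\e(t)-u_0(t)\|_{L^2(\Omega)}\le C\e\Big\{\|F\|_{L^2(\Omega_T)}+t^{-1/2}\|h\|_{L^2(\Omega)}\Big\}.
\end{equation}
If $h\in\cV$, the term $t^{-1/2}\|h\|_{L^2(\Omega)}$ may be replaced by $\|h\|_{H^1(\Omega)}$.
\end{thm}

Symmetry cannot be dropped from (H1), and it cannot be imposed on $A$ in place of $\widehat A$.

\begin{thm}\label{T4}
Let $m=4$, $g=0$, $h=0$, $\sigma>0$ and
$$
\Omega=\big\{(x_1,x_2):|x_2|<\min(x_1,2-x_1)\big\}\times(0,1)^{d-2}.
$$
{\rm(i)} For each of {\rm(D)} and {\rm(N)} there are a smooth time-independent $A$ satisfying \eqref{ell} for some $\mu>0$, a bounded $F$ and $c>0$ such that $\|u_\e-u_0\|_{L^2(\Omega_T)}\ge c\,\e^\sigma$ for all small $\e$.

\noindent{\rm(ii)} For $d=3$ and {\rm(D)} there are $\mu>0$ and a bounded $F$ such that $\e^{-\sigma}\|u_\e-u_0\|_{L^2(\Omega_T)}$ is unbounded as $\e$ ranges over $(0,1]$ and $A$ over the smooth symmetric matrices satisfying \eqref{ell}.
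\end{thm}

\begin{remark}
Geng and Shen \cite{GS} proved the $O(\e)$ rate in $L^2(\Omega_T)$ when $\Omega$ is $C^{1,1}$, $F\in L^2(\Omega_T)$ and $u_0\in L^2(0,T;H^2(\Omega))$. In that case $\partial_tu_0\in L^2(\Omega_T)$, and by the trace theorems the braces in \eqref{main1} are at most $C\{\|u_0\|_{L^2(0,T;H^2(\Omega))}+\|F\|_{L^2(\Omega_T)}\}$. So Theorem \ref{T1} contains both main theorems of \cite{GS}.

For (D), our results include systems of elasticity with symmetric $\widehat A$. Indeed, adding a constant multiple of the null Lagrangian $(\mathrm{tr}\,\xi)^2-\mathrm{tr}(\xi^2)$ gives \eqref{ell} without changing $\LL_\e$. We do not decide the scalar Neumann problem with nonsymmetric $\widehat A$ in a general Lipschitz domain.
\end{remark}

In $C^{1,1}$ cylinders, the estimate of \cite{GS} was refined to the norm of $L^2(0,T;L^q(\Omega))$ by Niu and Y.~Xu \cite{NX}; see also \cite{XuY}. For self-adjoint time-independent operators in $C^{1,1}$ domains, \eqref{main3} with $F=0$ is due to Meshkova and Suslina \cite{MS}. Integrating their bound in time gives the $h$-term of \eqref{main1} and the $F$-term of \eqref{main3} only with an extra factor $|\ln\e|^{1/2}$.

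In rougher domains, the estimates in terms of the data that we know of all contain a logarithm. The closest is due to Q.~Xu and Zhou \cite{XZ}. For systems of elasticity in Lipschitz cylinders under (D), they obtained
$$
\|u_\e-u_0\|_{L^2(\Omega_T)}\le C\e\ln(1/\e)\big\{\|F\|_{L^2(\Omega_T)}+\|h\|_{H^1_0(\Omega)}+\|g\|_{\mathcal G_0}\big\},
$$
by an argument that uses the symmetry of $\widehat A$. The same logarithm appears for random coefficients in $C^1$ cylinders \cite{GX}. For elliptic systems in Lipschitz domains, Kenig, Lin and Shen \cite{KLS} proved the rate $\e|\ln\e|^{\frac12+}$ and left open whether the logarithm is needed; see also \cite{XuQ}, and \cite{Shen} for the case $u_0\in H^2(\Omega)$. Remark \ref{elliptic} shows that it is not.

We start from the two-scale expansion of \cite{GS} and the duality method of \cite{Sus,GS}, and add two ingredients. First, the logarithm comes from an integral of the form $\e\int c(x/\e,t/\e^2)\,\nabla^2u_0\,\nabla v_0$, where $v_0$ solves the adjoint problem. We do not take absolute values in it. Averaging over period cells replaces $c$ by a constant, and the resulting integral is bounded by a version of Dahlberg's bilinear estimate \cite{Dah}. Second, $\LL_\e$ commutes with the time shift by $\e^2$. As in Floquet theory, distinct time frequencies below $\e^{-2}$ therefore do not interact. We can then work in one dyadic frequency band at a time, where elliptic estimates for $\LL_0$ suffice. This takes the place of the resolvent estimates used in \cite{MS}.

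We write $\varphi^\e(x,t)=\varphi(x/\e,t/\e^2)$, $\delta(x)=\mathrm{dist}(x,\partial\Omega)$ and $\Omega^s=\{x\in\Omega:\delta(x)<s\}$. The mean of $U$ over a set $E$ is $U_E$. The exponents $p,q$ are those of Theorem \ref{T2}. We abbreviate $L^2(\R;L^s(\Omega))$ to $L^2L^s$ and write $\iint$ for the integral over $\Omega\times\R$. Repeated indices are summed from $1$ to $d$. The symbol $\lesssim$ hides a constant depending only on $d$, $m$, $\mu$, $T$ and $\Omega$. Condition (H) is assumed in Sections 2--5.

\section{\bf Correctors and time frequencies}

Let $Y=[0,1)^{d+1}$. The correctors $\chi_j$ are the periodic, mean-zero, $m\times m$ matrix-valued solutions of $\partial_s\chi_j=\partial_i(a_{ij}+a_{ik}\partial_k\chi_j)$. Put
$$
\widehat A=\int_Y(A+A\nabla\chi),\qquad b=A+A\nabla\chi-\widehat A .
$$
Then $\partial_ib_{ij}=\partial_s\chi_j$. By \cite[Lemma 2.1]{GS} there are periodic functions $\phi_{kij}=-\phi_{ikj}\in H^1(Y)$, $1\le i,k\le d+1$, such that
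\begin{equation}\label{dual}
b_{ij}=\partial_k\phi_{kij}+\partial_s\phi_{(d+1)ij},\qquad -\chi_j=\partial_k\phi_{k(d+1)j}.
\end{equation}
The norms of $\chi$, $\phi$, $\nabla\chi$ and $\nabla\phi$ in $L^2(Y)$ are $\lesssim1$.

We multiply \eqref{IBVP} by $e^{-t}$ and work on the whole time axis. Let
$$
\E=L^2(\R;H^1(\Omega))\cap H^{1/2}(\R;L^2(\Omega)),\qquad \E_0=\E\cap L^2(\R;\cV),
$$
$$
\cA_\e(u,\psi)=\langle\partial_tu,\psi\rangle+\iint\big(A^\e\nabla u\cdot\nabla\psi+u\cdot\psi\big),
$$
and define $\cA_0$ in the same way with $\widehat A$. These forms are bounded on $\E\times\E$. They define isomorphisms $\E_0\to\E_0'$ with bounds independent of $\e$; this is Kaplan's argument \cite{Kap}, in which one tests with $u$ plus a small multiple of its Hilbert transform in $t$.

For any $u_0\in\E$, let $u_\e\in u_0+\E_0$ be defined by
\begin{equation}\label{ue}
\cA_\e(u_\e,\psi)=\cA_0(u_0,\psi)\qquad\text{for all }\psi\in\E_0 .
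\end{equation}
Then $\|u_\e-u_0\|_\E\lesssim\|\nabla u_0\|_{L^2L^2}$. We say that $u_0$ has data $(F,g)$ if it solves $(\partial_t+1+\LL_0)u_0=F$ in $\Omega\times\R$ with lateral data $g$. In that case $u_\e$ solves the oscillating problem with the same data.

For $G\in L^2L^p$, the adjoint solutions $v_\e,v_0\in\E_0$ are defined by
\begin{equation}\label{ve}
\cA_\e(\psi,v_\e)=\cA_0(\psi,v_0)=\iint G\cdot\psi\qquad\text{for all }\psi\in\E_0 .
\end{equation}
Reversing time turns this into a forward problem with matrix $A^*(y,-s)$, whose homogenized matrix is $\widehat A^{\,*}$. Conditions \eqref{ell} and (H) are preserved, so every estimate below has an adjoint version. Adjoint objects carry a star.

A \emph{cell} is a set $Q=B\times I$, where $B=\e(z+[0,1)^d)$, $z\in\mathbb Z^d$, and $I=\e^2[n,n+1)$, $n\in\mathbb Z$. Let $3B$, $3I$ be the concentric triples and $3Q=3B\times3I$. We call $B$ and $Q$ \emph{interior} if $3B\subset\{x\in\Omega:\delta>2\e\}$.

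Fix $\theta\in C_0^\infty(B(0,1))$ on $\R^{d+1}$ with integral one. For $W\in L^2_{loc}(\R^{d+1};\R^{m\times d})$ set
\begin{align*}
K(x,t)&=\int W(x-\e y,t-\e^2s)\,\theta(y,s)\,dy\,ds,\\
\Theta[W]&=\e\chi_j^\e K_j+\e^2\phi^\e_{(d+1)ij}\partial_iK_j,\qquad
R_k=\e\phi^\e_{kij}\partial_iK_j+\e^2\phi^\e_{k(d+1)j}\partial_tK_j,\\
f[W]&=(\widehat A-A^\e)(W-K)-A^\e\big(\nabla\Theta[W]-(\nabla\chi)^\e K\big)-R .
\end{align*}
On a cell $Q$ we have $|K|+\e|\nabla K|+\e^2|\nabla^2K|+\e^2|\partial_tK|\lesssim\fint_{3Q}|W|$. For a constant matrix $c$ we have $f[c]=0$ and $\Theta[c]=\e\chi^\e c$. Hence
\begin{equation}\label{cell}
\|f[W]\|_{L^2(Q)}+\|\nabla\Theta[W]-(\nabla\chi)^\e c\|_{L^2(Q)}\lesssim\|W-c\|_{L^2(3Q)} .
\end{equation}

Given $u_0\in\E$, let $W=\nabla u_0$ on $\{x\in\Omega:\delta>2\e\}\times\R$ and $W=0$ elsewhere. Define
$$
\Theta=\Theta[W],\qquad f=f[W]+(\widehat A-A^\e)(\nabla u_0-W),\qquad w=u_\e-u_0-\Theta .
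$$
The function $\Theta$ vanishes near $\partial\Omega$. By Sobolev's inequality in $y$, the functions $\chi$ and $\phi$ belong to $L^2(0,1;L^q([0,1)^d))$. So the bound for $K$ gives
\begin{equation}\label{theta}
\|\Theta\|_{L^2(I;L^s(\Omega))}\lesssim\e\|\nabla u_0\|_{L^2(3I;L^s(\Omega))},\qquad s=2,q .
\end{equation}

The next lemma is the computation of \cite[Section 2]{GS}.

\begin{lemma}\label{identity}
We have $\Theta\in\E_0$, and for every $\psi\in\E$,
\begin{equation}\label{id}
\cA_0(u_0,\psi)-\cA_\e(u_0+\Theta,\psi)=\iint\big(f\cdot\nabla\psi-\Theta\cdot\psi\big).
\end{equation}
If $\psi\in\E_0$, the left side equals $\cA_\e(w,\psi)$.
\end{lemma}

\begin{proof}
By $\partial_ib_{ij}=\partial_s\chi_j$, \eqref{dual} and the skew-symmetry of $\phi$,
$$
\mathrm{div}(b^\e K)-\partial_t(\e\chi_j^\e K_j)=b^\e_{ij}\partial_iK_j-\e\chi_j^\e\partial_tK_j
=\mathrm{div}R+\e^2\partial_t\big(\phi^\e_{(d+1)ij}\partial_iK_j\big).
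$$
Thus $\partial_t\Theta=\mathrm{div}(b^\e K-R)$, and the field $b^\e K-R\in L^2L^2$ vanishes near $\partial\Omega$. Since $\Theta\in L^2(\R;H^1_0(\Omega))$, this gives $\Theta\in\E_0$. It also gives \eqref{id}, because $(\widehat A-A^\e)\nabla u_0-A^\e\nabla\Theta+b^\e K-R=f$.
\end{proof}

Let $E_0=\{|\tau|<1\}$, $E_k=\{4^{k-1}\le|\tau|<4^k\}$ for $k\ge1$, and $r_k=2^{-k}$. Let $P_k$ be the Fourier projection in $t$ onto $E_k$. Let $k_0$ be the largest $k$ with $r_k\ge\e$, and put
$$
\Plo=\sum_{k\le k_0}P_k,\qquad \Phigh=1-\Plo .
$$
The Littlewood--Paley and Riesz theorems for $L^p(\Omega)$-valued functions \cite[Chapter 5]{HNVW}, together with Minkowski's inequality and $p\le2$, give
\begin{equation}\label{LP}
\|\Plo G\|^2_{L^2L^p}+\sum_k\|P_kG\|^2_{L^2L^p}\lesssim\|G\|^2_{L^2L^p},\qquad
\|\psi\|_{L^2L^q}^2\lesssim\sum_k\|P_k\psi\|_{L^2L^q}^2 .
\end{equation}
The second inequality follows from the first by duality. From
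\begin{equation}\label{GN}
\|\psi\|_{L^q(\Omega)}+\|\psi\|_{L^2(\partial\Omega)}\lesssim\|\psi\|_{L^2(\Omega)}^{1/2}\|\psi\|_{H^1(\Omega)}^{1/2}
\end{equation}
and Plancherel's theorem we also get
\begin{equation}\label{high}
\|\Phigh\psi\|_{L^2L^2}\lesssim\e\|\psi\|_\E,\qquad\|\Phigh\psi\|_{L^2L^q}\lesssim\e^{1/2}\|\psi\|_\E .
\end{equation}

\begin{lemma}\label{floquet}
Let $w_k,f_k,\Theta_k$ be the functions associated with $P_ku_0$, $k\le k_0$. Then $\Plo w_k=P_kw_k$. For distinct $k$ the $w_k$ are orthogonal in $\E$, and the $f_k$ and the $\Theta_k$ are orthogonal in $L^2L^2$.
\end{lemma}

\begin{proof}
The bounded linear map $u_0\mapsto(w,f,\Theta)$ commutes with the time shift by $\e^2$, hence with the spectral projections of this unitary operator. So the Fourier transforms in $t$ of $w_k,f_k,\Theta_k$ vanish outside $E_k+2\pi\e^{-2}\mathbb Z$. These sets are disjoint, since $E_k\subset(-\e^{-2},\e^{-2})$.
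\end{proof}

\section{\bf Bilinear estimates for $\LL_0$}

In this section functions depend on $x$ only, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. Let $\partial_bu$ denote the tangential gradient of the trace of $u$ for (D), and $\partial u/\partial\nu_0$ for (N). Let $\cN$ be the nontangential maximal operator.

Recall Carleson's lemma: $\int_\Omega|V|^2d\nu\lesssim\|\cN V\|^2_{L^2(\partial\Omega)}$ if $\nu(B(x,s)\cap\Omega)\lesssim s^{d-1}$ for all $x\in\partial\Omega$ and $s>0$. Taking $d\nu=s^{-1}1_{\Omega^s}dx$, and then $d\nu=\omega\,dx$ with $\|\omega\|_d\le1$, gives
\begin{equation}\label{carl}
\sup_{s>0}s^{-1/2}\|V\|_{L^2(\Omega^s)}+\|V\|_q\lesssim\|\cN V\|_{L^2(\partial\Omega)} .
\end{equation}

Condition (H) is used only through the following lemma.

\begin{lemma}\label{reg}
If $u\in H^1(\Omega)$, $\LL_0u=0$ and $\partial_bu\in L^2(\partial\Omega)$, then
$$
\|\cN(\nabla u)\|_{L^2(\partial\Omega)}+\|\delta^{1/2}\nabla^2u\|_2\lesssim\|\partial_bu\|_{L^2(\partial\Omega)}+\|u\|_{H^1(\Omega)} .
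$$
\end{lemma}

\begin{proof}
Under (H1), the bound for $\cN(\nabla u)$ is the solvability of the $L^2$ regularity and Neumann problems; see \cite{DKV} and \cite[Theorems 2.1 and 2.2]{KLS}. The second term is bounded by the first, by the square function estimate of \cite{DKPV} applied to $\nabla u$. Case (H2) reduces to (H1), since a scalar operator $\LL_0$ depends only on the symmetric part of $\widehat A$.

For (H3) we use a standard perturbation argument. The estimate is local, so by adding a dummy variable we may assume $d\ge3$. Let $D=\{x_d>\varphi(x')\}$ with $\|\nabla\varphi\|_\infty\le\kappa$. Let $\mathcal S$ be the single layer potential of $\LL_0$ on $\partial D$, and identify $\partial D$ with $\R^{d-1}$. For $1<s<\infty$ one has $\|\cN(\nabla\mathcal S\psi)\|_{L^s}\lesssim\|\psi\|_{L^s}$, and the operator on $L^s$ that maps $\psi$ to the boundary value of $\nabla\mathcal S\psi$ differs from the one for $\varphi=0$ by $O(\kappa)$ in norm \cite{CMM}. Also $\int_D|\nabla^2\mathcal S\psi|^2\,\mathrm{dist}(x,\partial D)\,dx\lesssim\|\psi\|_{L^2}^2$ \cite{HMMM}.

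If $\varphi=0$, the trace of $\mathcal S$ has symbol $\frac1{2\pi}\int_\R(\widehat a_{ij}\xi_i\xi_j)^{-1}d\xi_d$. The symbol of the conormal derivative of $\mathcal S$ is the product of the Dirichlet-to-Neumann symbol and this one. Both factors are smooth and homogeneous, and have positive definite Hermitian part by ellipticity. By Mikhlin's theorem, $\mathcal S:L^s\to\dot W^{1,s}$ and $\partial_{\nu_0}\mathcal S:L^s\to L^s$ are invertible. For small $\kappa$ they remain invertible, simultaneously for $s=2$ and $s=s_0=2(d-1)/d$. Since $\|\nabla\mathcal S\psi\|_{L^2(D)}\lesssim\|\cN(\nabla\mathcal S\psi)\|_{L^{s_0}}$, uniqueness shows that a finite-energy solution in $D$ with $\partial_b$-data in $L^2\cap L^{s_0}$ equals $\mathcal S\psi$ up to a constant. It therefore satisfies the required bounds.

Near each boundary point, a $C^1$ domain coincides with such a $D$ after a rotation. Multiply $u$ by a cut-off function $\zeta$ and subtract the Newtonian potential of $1_D\LL_0(\zeta u)\in L^2$. This potential lies in $H^2_{loc}(\R^d)$, has gradient $O(|x|^{1-d})$, and solves the homogeneous system in $D$ near the point. The difference is a solution of the kind just treated. A finite covering finishes the proof.
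\end{proof}

The next lemma is Dahlberg's bilinear estimate \cite{Dah}, for systems.

\begin{lemma}\label{dahlberg}
Let $\LL_0U=0$ in $\Omega$, and let $V$ be a scalar Lipschitz function with compact support in $\Omega$. Then
$$
\Big|\int_\Omega V\,\partial_iU\Big|\lesssim\|\delta^{1/2}\nabla U\|_2\Big\{\|\delta^{1/2}\nabla V\|_2+\|\cN V\|_{L^2(\partial\Omega)}\Big\}.
$$
\end{lemma}

\begin{proof}
By a partition of unity and \eqref{carl}, we may assume that $V$ is supported in a chart in which $\Omega=\{x_d>\varphi(x')\}$. There we have a smooth function $\tilde\delta\approx\delta$ such that $|\nabla\tilde\delta|\approx1$ and $|\nabla^2\tilde\delta|^2\delta\,dx$ is a Carleson measure. It is the last component of the inverse of the map $(x',s)\mapsto(x',Cs+\eta_s*\varphi(x'))$, with $\eta_s$ a mollifier; see \cite{Dah,DKPV}.

Fix $i$, put $n=\nabla\tilde\delta$, and define the $m\times m$ matrices
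$$
E=n_i(n_kn_l\widehat a_{kl})^{-1},\qquad \beta_l=\delta_{il}\mathrm{Id}-En_k\widehat a_{kl},\qquad
M_{kl}=E\widehat a_{kl}+\frac{n_k\beta_l-n_l\beta_k}{|n|^2}.
$$
Since $n_l\beta_l=0$, we have $n_kM_{kl}=\delta_{il}\mathrm{Id}$. The equation and skew-symmetry give $M_{kl}\partial_k\partial_lU=0$. Therefore
$$
\partial_iU=\partial_k\big(\tilde\delta M_{kl}\partial_lU\big)-\tilde\delta\,(\partial_kM_{kl})\,\partial_lU .
$$
Here $|M|\lesssim1$ and $|\nabla M|\lesssim|\nabla^2\tilde\delta|$. Multiply by $V$, integrate by parts in the first term, and apply the Cauchy inequality and Carleson's lemma.
\end{proof}

For $0<r\le1$ define
$$
\|F\|_{Y_r}=\inf_{F=F_1+F_2}\big\{\|F_1\|_p+r^{1/2}\|F_2\|_2\big\},\qquad\|V\|_{Z_r}=\|V\|_q+r^{-1/2}\|V\|_2,
$$
so that $\int|F||V|\le\|F\|_{Y_r}\|V\|_{Z_r}$. Set
$$
[u]_r=\|\LL_0u\|_{Y_r}+r^{-1/2}\|u\|_{H^1(\Omega)}+\|\partial_bu\|_{L^2(\partial\Omega)},
$$
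and define $[v]_r^*$ in the same way with $\LL_0^*$. As in \cite{KLS,Shen}, we split $u$ into a potential and a solution of the homogeneous system.

\begin{lemma}\label{split}
If $[u]_r\le1$, then $\nabla u=U_1+U_2$, where $\LL_0U_2=0$ and, for $j=1,2$,
$$
\|\nabla U_1\|_{Y_r}+\|\cN U_2\|_{L^2(\partial\Omega)}+\|\delta^{1/2}\nabla U_2\|_2
+\|U_j\|_{Z_r}+\sup_{s>0}s^{-1/2}\|U_j\|_{L^2(\Omega^s)}\lesssim1 .
$$
\end{lemma}

\begin{proof}
Let $D$ be a ball containing $\overline\Omega$, and let $\mathcal E$ be Stein's extension operator from $D\setminus\overline\Omega$. The map $\Pi\psi=(\psi-\mathcal E\psi)|_\Omega$ is bounded from $H^1_0(D)$ to $H^1_0(\Omega)$, and from $L^s(D)$ to $L^s(\Omega)$ for $s=2,q$. It is the identity on $C_0^\infty(\Omega)$. Define $u_1\in H^1_0(D)$ by
$$
\int_D\widehat A\nabla u_1\cdot\nabla\psi=\int_\Omega\widehat A\nabla u\cdot\nabla\Pi\psi=\int_\Omega\LL_0u\cdot\Pi\psi\qquad(\psi\in H^1_0(D)).
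$$
Put $u_2=u-u_1$ and $U_j=\nabla u_j$. Then $\LL_0u_2=0$ in $\Omega$. The energy estimate gives $\|u_j\|_{H^1(\Omega)}\lesssim r^{1/2}$. The $W^{2,p}$ and $H^2$ estimates in $D$ give $\|\nabla U_1\|_{Y_r}\lesssim1$. In particular $U_1\in W^{1,p}(\Omega)\subset L^q(\Omega)$.

The Sobolev and trace inequalities in $W^{1,1}(\Omega)$, applied to $|U_1|^2$, yield
$$
\|U_1\|_q^2+\|U_1\|^2_{L^2(\partial\Omega)}+\sup_ss^{-1}\|U_1\|^2_{L^2(\Omega^s)}
\lesssim\|\nabla U_1\|_{Y_r}\|U_1\|_{Z_r}+\|U_1\|_2^2\lesssim\|U_1\|_q+1 .
$$
So the left side is $\lesssim1$. It follows that $\|\partial_bu_2\|_{L^2(\partial\Omega)}\lesssim1$. Lemma \ref{reg} and \eqref{carl} give the remaining bounds.
\end{proof}

\begin{lemma}\label{osc}
Let $U=\nabla u$ and $0<r\le1$. Then
$$
\sum_{B\ \mathrm{interior}}\|U-U_{3B}\|^2_{L^2(3B)}\lesssim\e\,[u]_r^2 .
$$
\end{lemma}

\begin{proof}
Let $[u]_r=1$. If $r\le\e$, use $\|U\|_2^2\le r$. Suppose $r>\e$. By Poincar\'e's inequality, $U_2$ contributes at most $C\e^2\int_{\delta>2\e}|\nabla U_2|^2\lesssim\e$. Write $\nabla U_1=D_1+D_2$ with $\|D_1\|_p+r^{1/2}\|D_2\|_2\lesssim1$. The Sobolev--Poincar\'e inequality gives
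\begin{equation}\label{SP}
\|U_1-(U_1)_{3B}\|_{L^2(3B)}\lesssim\e^{1/2}\|D_1\|_{L^p(3B)}+\e\|D_2\|_{L^2(3B)} .
\end{equation}
Since $p\le2$, the sum of the squares is $\lesssim\e+\e^2/r\lesssim\e$.
\end{proof}

The logarithm is removed in the next lemma.

\begin{lemma}\label{key}
Let $\Lambda:L^2((-1,2)^d;\R^{m\times d})\to\R^{m\times d}$ be a bounded linear map that vanishes on constants. For $B=\e(z+[0,1)^d)$ put $\Lambda_B(U)=\Lambda(U(\e z+\e\,\cdot))$. If $0<\rho\le r\le1$, then
$$
\Big|\sum_{B\ \mathrm{interior}}|B|\,\Lambda_B(\nabla u)\cdot(\nabla v)_{3B}\Big|\lesssim\e\,\|\Lambda\|\,[u]_r\,[v]^*_\rho .
$$
\end{lemma}

\begin{proof}
Let $\|\Lambda\|=[u]_r=[v]_\rho^*=1$. Write $\nabla u=U_1+U_2$ and $V=\nabla v=V_1+V_2$ as in Lemma \ref{split}. All sums are over interior cubes.

By \eqref{SP} and $\|V\|_{L^2(3B)}\lesssim\e^{1/2}\|V\|_{L^q(3B)}$, the contribution of $U_1$ is at most
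$$
C\sum_B\|U_1-(U_1)_{3B}\|_{L^2(3B)}\|V\|_{L^2(3B)}\lesssim\e\|D_1\|_p\|V\|_q+\e\|D_2\|_2\|V\|_2\lesssim\e+\e(\rho/r)^{1/2}\lesssim\e .
$$

For $U_2$, let $\mathsf c$ be the constant tensor given by $\mathsf cM=\Lambda(y\mapsto My)$. Two applications of Poincar\'e's inequality give
$$
\big|\Lambda_B(U_2)-\e\,\mathsf c(\nabla U_2)_{3B}\big|\lesssim\e^2|B|^{-1/2}\|\nabla^2U_2\|_{L^2(3B)} .
$$
Interior estimates give $\|\nabla^2U_2\|_{L^2(\{\delta>s\})}\lesssim s^{-3/2}$. Grouping the cubes by their distance to $\partial\Omega$, we see that these remainders contribute at most
$$
C\e^2\sum_{j\ge0}(2^j\e)^{-3/2}(2^j\e)^{1/2}\lesssim\e .
$$
It remains to show that $J=3^{-d}\sum_B\int_{3B}\mathsf c\nabla U_2\cdot V_{3B}$ is bounded.

We have $\|\nabla U_2\|_{L^2(\{\delta>2\e\})}\lesssim\e^{-1/2}$. So by Lemma \ref{osc}, replacing $V_{3B}$ with $V$ changes $J$ by $O(1)$. The weight $3^{-d}\sum_B1_{3B}$ lies in $[0,1]$, vanishes where $\delta\le2\e$, and equals $1$ where $\delta\ge C\e$. Let $\eta$ have the same three properties and satisfy $|\nabla\eta|\lesssim\e^{-1}$. Since $\|V\|_{L^2(\Omega^{C\e})}\lesssim\e^{1/2}$,
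$$
J=\int\eta\,\mathsf c\nabla U_2\cdot V_2+\int\eta\,\mathsf c\nabla U_2\cdot V_1+O(1).
$$
The first integral is $O(1)$ by Lemma \ref{dahlberg}, because
$$
\|\delta^{1/2}\nabla(\eta V_2)\|_2\lesssim\|\delta^{1/2}\nabla V_2\|_2+\e^{-1/2}\|V_2\|_{L^2(\Omega^{C\e})}\lesssim1 .
$$

For the second, choose $0\le\zeta\le1$ with $\zeta=1$ in $\Omega^\rho$, $\zeta=0$ outside $\Omega^{2\rho}$ and $|\nabla\zeta|\lesssim\rho^{-1}$. The part with the factor $1-\zeta$ is at most $C\|\nabla U_2\|_{L^2(\{\delta>\rho\})}\|V_1\|_2\lesssim1$. After an integration by parts, the part with the factor $\zeta$ is at most a constant times
$$
\int\big(|\nabla\eta|+|\nabla\zeta|\big)|U_2||V_1|+\|1_{\Omega^{2\rho}}U_2\|_{Z_\rho}\|\nabla V_1\|_{Y_\rho}.
$$
Both terms are $O(1)$ by Lemma \ref{split}.
\end{proof}

\section{\bf Error estimates on $\Omega\times\R$}

Put $\dn{u}_r=(\int_\R[u(t)]_r^2\,dt)^{1/2}$, and define $\dn{v}_r^*$ likewise.

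\begin{lemma}\label{band}
Let $k\le k_0$, $r=r_k$ and $0<\rho\le r$. Suppose that $u_0=P_ku_0\in\E$. Then
\begin{equation}\label{band1}
\|w\|_\E+\|f\|_{L^2L^2}+\|\Theta\|_{L^2L^2}\lesssim\e^{1/2}\dn{u_0}_\rho .
\end{equation}
If $G=P_kG\in L^2L^p$ and $v_0$ is given by \eqref{ve}, then
\begin{equation}\label{band2}
\Big|\iint w\cdot G\Big|\lesssim\e\,\dn{u_0}_r\dn{v_0}^*_\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\nabla u_0$, $u^I=\fint_{3I}u_0\,dt$ and $U^I=\nabla u^I$. By Minkowski's inequality, $\sum_I|I|[u^I]_\rho^2\lesssim\dn{u_0}_\rho^2$. By Poincar\'e's inequality in $t$ and the frequency localization,
\begin{equation}\label{time}
\Big(\sum_I\|U-U^I\|^2_{L^2(\Omega\times3I)}\Big)^{1/2}\lesssim\e^2\|\partial_tU\|_{L^2L^2}\lesssim\e^2r^{-2}\|U\|_{L^2L^2}.
\end{equation}
The right side is at most $\e^2r^{-3/2}\dn{u_0}_\rho\le\e^{1/2}\dn{u_0}_\rho$. Together with Lemmas \ref{split} and \ref{osc}, this gives
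$$
\sum_{Q\ \mathrm{interior}}\|U-U_{3Q}\|^2_{L^2(3Q)}+\|U\|^2_{L^2(\Omega^{C\e}\times\R)}\lesssim\e\dn{u_0}_\rho^2 .
$$
Let $\overline U=U_{3Q}$ on each interior cell $Q$, and $\overline U=0$ on the other cells. Apply \eqref{cell} on every cell with $c=\overline U$. With $\Psi=\mathrm{Id}+\nabla\chi$ we obtain
$$
\|f\|_{L^2L^2}+\|\nabla(u_0+\Theta)-\Psi^\e\overline U\|_{L^2L^2}\lesssim\e^{1/2}\dn{u_0}_\rho .
$$
Now \eqref{theta} and Lemma \ref{identity} yield \eqref{band1}. They also yield $\|\nabla u_\e-\Psi^\e\overline U\|_{L^2L^2}\lesssim\e^{1/2}\dn{u_0}_\rho$.

To prove \eqref{band2}, let $\dn{u_0}_r=\dn{v_0}^*_\rho=1$ and $V=\nabla v_0$. The adjoint version of the last estimate is $\|\nabla v_\e-\Psi^{*\e}\overline V\|_{L^2L^2}\lesssim\e^{1/2}$. Also $\|v_\e\|_{L^2L^2}\lesssim1$ and $\|\Theta\|_{L^2L^2}\lesssim\e$. By \eqref{ve}, Lemma \ref{identity} and \eqref{band1},
\begin{align*}
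\iint w\cdot G&=\cA_\e(w,v_\e)=\iint\big(f\cdot\nabla v_\e-\Theta\cdot v_\e\big)\\
&=\sum_{Q\ \mathrm{interior}}|Q|\Big(\fint_Q(\Psi^{*\e})^Tf[U]\Big)\cdot V_{3Q}+O(\e).
\end{align*}

The mean in parentheses is a linear function of $U|_{3Q}$. By periodicity, after translating and rescaling $Q$ to $Y$, it is the same function for every $Q$. By \eqref{cell} it vanishes on constants and is bounded by $C(\fint_{3Q}|U|^2)^{1/2}$. Hence, by \eqref{time}, replacing $U$ with $U^I$ changes the sum by at most
$$
C\e^2r^{-2}\|U\|_{L^2L^2}\|V\|_{L^2L^2}\lesssim\e^2/r\le\e .
$$
After this replacement the mean equals $\Lambda_B(\nabla u^I)$, for one map $\Lambda$ as in Lemma \ref{key} with $\|\Lambda\|\lesssim1$. Moreover $V_{3Q}=(\nabla v^I)_{3B}$, where $v^I=\fint_{3I}v_0\,dt$. Lemma \ref{key} bounds the sum by $C\e\sum_I|I|[u^I]_r[v^I]^*_\rho\lesssim\e$.
\end{proof}

For lateral data $g$ on $\partial\Omega\times\R$ define
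$$
g_k=\begin{cases}\|P_kg\|_{L^2(\R;H^1(\partial\Omega))}+r_k^{-1}\|P_kg\|_{L^2(\partial\Omega\times\R)}&\text{for (D)},\\
\|P_kg\|_{L^2(\partial\Omega\times\R)}&\text{for (N)}.\end{cases}
$$

\begin{lemma}\label{data}
Let $F\in L^2L^p$ and $\sup_kg_k<\infty$. There is a unique $u_0\in\E$ with data $(F,g)$, and for every $k\ge0$, with $r=r_k$,
$$
\dn{P_ku_0}_r+r^{-1/2}\|P_ku_0\|_\E\lesssim\|P_kF\|_{L^2(\R;Y_r)}+g_k .
$$
\end{lemma}

\begin{proof}
We solve in each band; the resulting series converges in $\E$ by the estimate. Let $\psi=P_k\psi$. Then $\|\psi\|_\E\approx\|\nabla\psi\|_{L^2L^2}+r^{-1}\|\psi\|_{L^2L^2}$, so \eqref{GN} gives
$$
\|\psi\|_{L^2(\R;Z_r)}+\|\psi\|_{L^2(\partial\Omega\times\R)}\lesssim r^{1/2}\|\psi\|_\E .
$$
For (D), extend $P_kg$ into $\Omega$ by continuing it constantly in the vertical direction in each chart and cutting off at distance $r$. The extension has norm $\lesssim r^{1/2}g_k$ in $\E$. The bound for $\|P_ku_0\|_\E$ now follows from the invertibility of $\cA_0$. Finally, $\LL_0P_ku_0=P_kF-(\partial_t+1)P_ku_0$, and
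$$
r^{1/2}\|(\partial_t+1)P_ku_0\|_{L^2L^2}\lesssim r^{-1/2}\|P_ku_0\|_\E .\qedhere
$$
\end{proof}

\begin{thm}\label{line1}
If $u_0$ has data $(F,g)$, then
$$
\|u_\e-u_0\|_{L^2L^q}\lesssim\e\Big\{\|F\|_{L^2L^p}+\Big(\sum_kg_k^2\Big)^{1/2}\Big\}.
$$
If $F=0$, then $\|u_\e-u_0\|_{L^2L^2}\lesssim\e\sup_kg_k$.
\end{thm}

\begin{proof}
\emph{Step 1: low frequencies.} Suppose that $u_0=\Plo u_0$. Put
$$
a_k=\dn{P_ku_0}_{r_k},\qquad X^2=\sum_{k\le k_0}a_k^2,\qquad X_1^2=\sum_{k\le k_0}r_ka_k^2 ,
$$
so that $\e^{1/2}X\le X_1$. By \eqref{band1} and Lemma \ref{floquet},
\begin{equation}\label{s1}
\|w\|_\E+\|f\|_{L^2L^2}+\|\Theta\|_{L^2L^2}\lesssim\e^{1/2}X .
\end{equation}
By \eqref{theta}, \eqref{LP} and Lemma \ref{split},
\begin{equation}\label{s2}
\|\Theta\|_{L^2L^q}\lesssim\e X,\qquad\|\Theta\|_{L^2L^2}\lesssim\e X_1 .
\end{equation}
Lemma \ref{floquet}, \eqref{band2} and the adjoint version of Lemma \ref{data} give
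$$
\Big|\iint\Plo w\cdot G\Big|\le\sum_{k\le k_0}\Big|\iint w_k\cdot P_kG\Big|\lesssim\e\sum_{k\le k_0}a_k\min\big\{\|P_kG\|_{L^2L^p},\,r_k^{1/2}\|P_kG\|_{L^2L^2}\big\}.
$$
By \eqref{LP} and Plancherel's theorem, $\|\Plo w\|_{L^2L^q}\lesssim\e X$ and $\|\Plo w\|_{L^2L^2}\lesssim\e X_1$. The same bounds hold for $\Phigh w$, by \eqref{high} and \eqref{s1}. Hence
\begin{equation}\label{s3}
\|u_\e-u_0\|_{L^2L^q}\lesssim\e X,\qquad\|u_\e-u_0\|_{L^2L^2}\lesssim\e X_1 .
\end{equation}

\emph{Step 2: a bound at all frequencies.} We claim that for every $u_0\in\E$ with data $(F,g)$,
\begin{equation}\label{s4}
\|u_\e-u_0\|_{L^2L^q}\lesssim\e^{1/2}\|u_0\|_\E+\e\|F\|_{L^2L^p}.
\end{equation}
For $\Phigh(u_\e-u_0)$ this follows from \eqref{high}. For the other part, let $G=\Plo G$ with $\|G\|_{L^2L^p}\le1$, and write $v_\e=v_0+\Theta^*+w^*$. The quantity $X$ for $v_0$ is $\lesssim1$, by Lemma \ref{data} and \eqref{LP}. By \eqref{ue}, \eqref{ve} and the adjoint version of \eqref{id},
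\begin{align*}
\iint(u_\e-u_0)\cdot G&=\cA_0(u_0,v_\e)-\cA_\e(u_0,v_\e)\\
&=\iint(\widehat A-A^\e)\nabla u_0\cdot\nabla w^*+\iint F\cdot\Theta^*+\iint\big(f^*\cdot\nabla u_0-\Theta^*\cdot u_0\big).
\end{align*}
The adjoint versions of \eqref{s1} and \eqref{s2} now give \eqref{s4}.

\emph{Step 3.} The map $u_0\mapsto u_\e$ is linear. Apply \eqref{s3} to $\Plo u_0$ and \eqref{s4} to $\Phigh u_0$. By Lemma \ref{data} and \eqref{LP}, $X\lesssim\|F\|_{L^2L^p}+(\sum g_k^2)^{1/2}$, and $X_1\lesssim\sup g_k$ if $F=0$. Also
$$
\|\Phigh u_0\|_\E^2\lesssim\sum_{k>k_0}r_k\big(\|P_kF\|_{L^2L^p}+g_k\big)^2\lesssim\e\big(\|F\|_{L^2L^p}+\sup_kg_k\big)^2 .
$$
Both assertions follow.
\end{proof}

\begin{remark}\label{elliptic}
Let $A=A(y)$ and assume (H). Let $\LL_\e u_\e=\LL_0u_0=F$ in $\Omega$ with the same boundary data $g$, and normalize $\int_\Omega u_\e=\int_\Omega u_0=0$ for (N). Delete the time variable and the zero-order term from Lemmas \ref{identity} and \ref{band}, and take $r=\rho=1$. The energy estimate gives $[v_0]_1^*\lesssim\|G\|_p$, where $G$ has mean zero for (N). We obtain
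$$
\|u_\e-u_0\|_{L^q(\Omega)}\lesssim\e\big\{\|F\|_{L^p(\Omega)}+\|g\|\big\},
$$
where $\|g\|$ is the norm of $H^1(\partial\Omega)$ for (D) and of $L^2(\partial\Omega)$ for (N). This removes the logarithm from the $L^2(\Omega)$ estimates in \cite[Theorems 1.1 and 1.2]{KLS}.
\end{remark}

Let $\mathcal D$ be the domain of the operator $1+\LL_0$ in $L^2(\Omega)$ with form domain $\cV$. The square root of this operator has domain $\cV$ \cite{EHT}. By Lions' trace theorem \cite{LM}, it follows that
\begin{equation}\label{trace}
u\mapsto u(t)\ \text{ maps }\ H^1(\R;L^2(\Omega))\cap L^2(\R;\mathcal D)\ \text{ boundedly onto }\cV,
\end{equation}
and has a bounded right inverse.

\begin{thm}\label{line2}
If $u_0$ has data $(F,0)$ with $F\in L^2L^2$, then
$$
\sup_{t\in\R}\|u_\e(t)-u_0(t)\|_{L^2(\Omega)}\lesssim\e\|F\|_{L^2L^2}.
$$
\end{thm}

\begin{proof}
Let $\|F\|_{L^2L^2}=1$ and $e=u_\e-u_0$. Lemma \ref{data} and Plancherel's theorem bound $\partial_tu_0$ and $\LL_0u_0$ in $L^2L^2$. So \eqref{trace} gives
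\begin{equation}\label{supgrad}
\sup_t\|u_0(t)\|_{H^1(\Omega)}+\sup_t\|\Plo u_0(t)\|_{H^1(\Omega)}\lesssim1 .
\end{equation}
Fix an even real Schwartz function $\vartheta$ with integral one and Fourier transform supported in $(-\frac14,\frac14)$. Put $\vartheta_\e(t)=\e^{-2}\vartheta(t/\e^2)$.

\emph{Step 1: $\|\vartheta_\e*e(t_0)\|_2\lesssim\e$ for every $t_0$.} Let $\|h\|_2=1$ and $G=h(x)\vartheta_\e(t-t_0)$, so that $G=\Plo G$. We must bound $\iint e\cdot G$. The energy estimate gives $\|\nabla v_0\|_{L^2L^2}\lesssim\|G\|_{L^1(\R;L^2)}\lesssim1$. By \eqref{high}, the contribution of $\Phigh F$ is
$$
\iint F\cdot\Phigh(v_\e-v_0)=O\big(\e\|v_\e-v_0\|_\E\big)=O(\e).
$$
The error produced by $\Plo F$ is $\Theta+\sum_{k\le k_0}w_k$, where $\Theta$ is associated with $\Plo u_0$. By \eqref{theta} and \eqref{supgrad}, $\|\Theta\|_{L^2(\Omega\times I)}\lesssim\e^2$ for each $I$. Hence $\iint\Theta\cdot G=O(\e)$.

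Write $h=\sum_{j\ge0}h_j$, where $h_j$ is the spectral projection of $h$ onto $[4^j,4^{j+1})$ for the operator $1-\Delta$ with form domain $\cV$. Then $\|h_j\|_{\cV}\lesssim2^j\|h_j\|_2$ and $\|h_j\|_{\cV'}\lesssim2^{-j}\|h_j\|_2$. Let $\gamma_k=P_k\vartheta_\e(\cdot-t_0)$, so that $\|\gamma_k\|_{L^2(\R)}\lesssim2^k$. Let $v_{jk}$ solve the homogenized adjoint problem with right side $h_j\gamma_k$. We claim that
\begin{equation}\label{schur}
r_k^{1/2}\dn{v_{jk}}^*_{\min(r_j,r_k)}\lesssim2^{-|j-k|/2}\|h_j\|_2 .
\end{equation}
If $j\ge k$, this follows from
$$
\|v_{jk}\|_\E\lesssim\|h_j\|_{\cV'}\|\gamma_k\|_{L^2}\lesssim2^{k-j}\|h_j\|_2,\qquad\|\LL_0^*v_{jk}\|_{L^2L^2}\lesssim\|h_j\gamma_k\|_{L^2L^2}\lesssim2^k\|h_j\|_2 .
$$
If $j<k$, write $v_{jk}=h_j\tilde\gamma+y$ with $\tilde\gamma=(1-\partial_t)^{-1}\gamma_k$. Then $\|\tilde\gamma\|_{L^2}\lesssim2^{-k}$ and $\cA_0(\psi,y)=-\iint\tilde\gamma\,\widehat A\nabla\psi\cdot\nabla h_j$. Consequently
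$$
\|y\|_\E+\|v_{jk}\|_{L^2(\R;H^1)}\lesssim2^{j-k}\|h_j\|_2,\qquad\|\LL_0^*v_{jk}\|_{L^2L^2}=\|(1-\partial_t)y\|_{L^2L^2}\lesssim2^j\|h_j\|_2,
$$
and \eqref{schur} follows again.

Lemma \ref{data} gives $\dn{P_ku_0}_{r_k}\lesssim r_k^{1/2}\|P_kF\|_{L^2L^2}$. By Lemma \ref{floquet}, \eqref{band2}, \eqref{schur} and Schur's test,
$$
\sum_{k\le k_0}\Big|\iint w_k\cdot G\Big|\lesssim\e\sum_{j,k}2^{-|j-k|/2}\|P_kF\|_{L^2L^2}\|h_j\|_2\lesssim\e .
$$

\emph{Step 2: removal of the time average.} We have $\cA_\e(e,\psi)=\iint(\widehat A-A^\e)\nabla u_0\cdot\nabla\psi$ for $\psi\in\E_0$. Thus $\partial_te\in L^2(\R;\cV')$, and $M=\sup_t\|e(t)\|_2$ is finite. By \eqref{supgrad} and the energy inequality, for $t'<t$ and any interval $J$,
$$
\|e(t)\|_2^2\le\|e(t')\|_2^2+C(t-t'),\qquad\int_J\big(\|e\|_\cV^2+\|\partial_te\|^2_{\cV'}\big)\lesssim M^2+|J| .
$$
Since $\|\cdot\|_2^2\le\|\cdot\|_\cV\|\cdot\|_{\cV'}$, the second inequality gives
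$$
\int_J\|e(t')-e(t'-s)\|_2^2\,dt'\lesssim|s|\big(M^2+|J|+|s|\big).
$$
Take $J=(t-N\e^2,t)$ with $N\ge1$, and integrate against $|\vartheta_\e(s)|$. We get $\fint_J\|e-\vartheta_\e*e\|_2^2\lesssim M^2/N+\e^2$. By Step 1,
$$
\|e(t)\|_2^2\le\fint_J\|e\|_2^2+CN\e^2\le CM^2/N+CN\e^2 .
$$
Taking the supremum over $t$ and fixing $N$ large gives $M\lesssim\e$.
\end{proof}

\section{\bf Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

Multiplication by $e^{\pm t}$ changes all the norms involved by factors depending only on $T$. So we may replace $\partial_t+\LL_\e$ by $\partial_t+1+\LL_\e$. By linearity we treat $F$, $g$ and $h$ separately.

Extend $F$ by zero. Extend $g$ by zero to $t<0$, and then evenly across $t=T$. The characterization of Besov spaces by differences gives
$$
\sup_kg_k\lesssim\|g\|_{\mathcal G},\qquad\Big(\sum_kg_k^2\Big)^{1/2}\lesssim\|g\|_{\mathcal G_0}.
$$
By the energy inequality, the solutions on $\Omega\times\R$ with these data vanish for $t<0$. Their restrictions to $\Omega_T$ therefore solve the initial-boundary value problems with $h=0$.

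\begin{proof}[\bf Proof of Theorem \ref{T1}]
The term $g$ is covered by the second part of Theorem \ref{line1}. Let $g=0$, and extend $G\in L^2(\Omega_T)$ by zero. Then $v_\e$ and $v_0$ vanish for $t\ge T$, and
$$
\iint_{\Omega_T}(u_\e-u_0)\cdot G=\int_\Omega h\cdot(v_\e-v_0)(0)+\iint_{\Omega_T}F\cdot(v_\e-v_0).
$$
The adjoint version of Theorem \ref{line2} gives $\sup_t\|v_\e(t)-v_0(t)\|_2\lesssim\e\|G\|_{L^2(\Omega_T)}$. This proves \eqref{main1}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T2} and \ref{T3}]
When $h=0$, both theorems follow from Theorems \ref{line1} and \ref{line2}. So let $F=0$ and $g=0$.

Suppose first that $h\in\cV$. By \eqref{trace} there is a source $\tilde F$, supported in $t\le0$ and with $\|\tilde F\|_{L^2L^2}\lesssim\|h\|_{H^1}$, such that the solution $\tilde u_0$ with data $(\tilde F,0)$ satisfies $\tilde u_0(0)=h$. Then $\tilde u_0=u_0$ for $t>0$. By Theorems \ref{line1} and \ref{line2}, $\tilde u_\e-\tilde u_0$ is $O(\e\|h\|_{H^1})$ in $L^2L^q$ and in $L^\infty(\R;L^2(\Omega))$. For $t>0$, the function $u_\e-\tilde u_\e$ solves the homogeneous problem with initial value $\tilde u_0(0)-\tilde u_\e(0)$. By the energy and Sobolev inequalities it is $O(\e\|h\|_{H^1})$ in the same two norms. This proves Theorem \ref{T2} and the last assertion of Theorem \ref{T3}.

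Now let $h\in L^2(\Omega)$ and fix $t_0\in(0,T]$. The function $(t/t_0)u_\e$ has zero initial value and source $u_\e/t_0$; this includes the case $\e=0$. Let $y$ solve the oscillating problem with zero initial and lateral data and source $u_0/t_0$. Theorem \ref{line2} gives
$$
\|y(t_0)-u_0(t_0)\|_2\lesssim\e\,t_0^{-1}\|u_0\|_{L^2(\Omega_{t_0})}\lesssim\e\,t_0^{-1/2}\|h\|_2 .
$$
The energy inequality and Theorem \ref{T1} give
$$
\|u_\e(t_0)-y(t_0)\|_2\le t_0^{-1}\int_0^{t_0}\|u_\e-u_0\|_2\,dt\lesssim\e\,t_0^{-1/2}\|h\|_2 .
$$
Adding the two bounds yields \eqref{main3}.
\end{proof}

\section{\bf Proof of Theorem \ref{T4}}

The examples use a corner singularity with a small exponent; see \cite{KMR} for the general theory of such singularities. We identify $\R^4$ with $\mathbb C^2$.

\begin{proof}[\bf Proof of (i)]
For $0<\beta<\pi/2$ let $\omega=e^{i\beta}$ and $a=-i\omega$. Then $\mathrm{Re}\,a=\sin\beta$ and $a+\bar a\omega^2=0$. Put
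$$
L=-a\partial_1^2-\bar a\partial_2^2-\sum_{j\ge3}\partial_j^2,\qquad z_\pm=x_1\pm\omega x_2,\qquad\lambda=\frac{\pi i}{\log\cot(\beta/2)+\pi i/2}.
$$
The number $\alpha=\mathrm{Re}\,\lambda$ is positive and tends to $0$ as $\beta\to0$. Fix $\beta$ so that $2\alpha<\min(\sigma,1)$.

In the sector $|x_2|\le x_1$ we have $\mathrm{Re}\,z_\pm\approx|z_\pm|\approx x_1$. So the principal powers $z_\pm^\lambda$ are defined there, and $Lz_\pm^\lambda=0$. Since $(1+\omega)/(1-\omega)=i\cot(\beta/2)$, we have $(1+\omega)^\lambda+(1-\omega)^\lambda=0$. Hence $z_+^\lambda+z_-^\lambda$ vanishes on both sides of the sector. On the side $x_2=x_1$,
$$
(-a\partial_1+\bar a\partial_2)(z_+^\lambda-z_-^\lambda)=\bar a\omega\lambda\,x_1^{\lambda-1}\big\{(1+\omega)^\lambda+(1-\omega)^\lambda\big\}=0 .
$$
By reflection, $z_+^\lambda-z_-^\lambda$ has zero conormal derivative on both sides.

Let $\zeta(x_1)$ be a smooth cut-off function that equals $1$ near $0$ and vanishes for $x_1\ge\frac12$. For (D), put $\Phi=\zeta\cdot(z_+^\lambda+z_-^\lambda)$. For (N), take $\zeta\cdot(z_+^\lambda-z_-^\lambda)$ and add a smooth function, supported in $0<x_1<1$, that cancels the conormal derivative created by $\zeta'$; call the result $\Phi$. Set
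$$
\varphi=\eta(x_3,\dots,x_d,t)\,\Phi(x_1,x_2),\qquad0\not\equiv\eta\in C_0^\infty\big((0,1)^{d-2}\times(0,T)\big).
$$
Then $\varphi\in L^2(0,T;\cV)$ satisfies the homogeneous lateral condition for $L$, and $\partial_t\varphi$ and $L\varphi$ are bounded.

Let $L^*$ be the operator $L$ with $a$ and $\bar a$ interchanged. Consider the system
\begin{align*}
\partial_tu^1+Lu^1&=(\partial_t+L)\varphi,\\
\partial_tu^2+L^*u^2-\sin\beta\,\partial_2\big(\cos(2\pi x_1/\e)\,\partial_2u^1\big)&=0 .
\end{align*}
Its matrix $A=A(y_1)$ satisfies $A\xi\cdot\xi\ge\frac12\sin\beta\,|\xi|^2$. Since $\partial_ia_{ij}=0$, the correctors vanish and $\widehat A$ is the mean of $A$. Thus $u_0=(\varphi,0)$ and $u^1_\e=\varphi$. Testing the second equation with $\bar\varphi$ gives
\begin{equation}\label{lower}
\iint_{\Omega_T}u^2_\e\,\overline{(-\partial_t+L)\varphi}=-\sin\beta\iint_{\Omega_T}\cos(2\pi x_1/\e)\,|\partial_2\varphi|^2 .
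\end{equation}
Let $H(x_1)$ be the integral of $|\partial_2\varphi|^2$ over the variables other than $x_1$. It is smooth for $x_1>0$ and has bounded support. By homogeneity, $H=c_0x_1^{2\alpha-1}$ near $0$, with $c_0>0$. Therefore
$$
\int_0^\infty\cos(2\pi x_1/\e)H(x_1)\,dx_1=c_0\,\Gamma(2\alpha)\cos(\pi\alpha)\Big(\frac\e{2\pi}\Big)^{2\alpha}+O(\e).
$$
By \eqref{lower}, for all small $\e$,
\begin{equation}\label{lower2}
\|u_\e-u_0\|_{L^2(\Omega_T)}\ge c\,\e^{2\alpha}.
\end{equation}
Since $2\alpha<\sigma$, this proves (i).
\end{proof}

\begin{proof}[\bf Proof of (ii)]
Let $d=3$, and keep $A$, $F$, $u_\e$ and $u_0$ from (i). We realize $A$ as a homogenized limit of symmetric travelling waves.

The $4\times4$ blocks of $A$ are $a_{ij}=0$ for $i\ne j$, $a_{33}=\mathrm{Id}$, and $a_{jj}=S_j+K_j$ for $j=1,2$. Here $S_j(y_1)\ge\frac12\sin\beta$ is symmetric, and $K_j(y_1)$ is skew with norm less than $2$. Choose distinct $\kappa_1,\kappa_2\in2\pi\mathbb N$ with $2/\kappa_j\le\frac14\sin\beta$, and set
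$$
H_j=\frac{1+\kappa_j^2}{2\kappa_j}\,(2\,\mathrm{Id}+iK_j),\qquad B_j(y_1,z)=2\,\mathrm{Re}\big(H_j^{1/2}e^{i\kappa_jz}\big).
$$
Each $H_j$ is positive Hermitian, and real parts are taken entrywise. Let $\mathcal M(y_1,z)$ be the symmetric matrix with quadratic form
$$
\mathcal M\xi\cdot\xi=\sum_{j=1}^2\Big(S_j-\frac2{\kappa_j}\Big)\xi_j\cdot\xi_j+|\xi_3+B_1\xi_1+B_2\xi_2|^2 .
$$
It is smooth, $1$-periodic and uniformly elliptic.

Freeze $y_1$ and solve the cell problem with $z=y_3-s$. The correctors depend only on $z$. We have $\chi_3=0$, and $\chi_j'+\chi_j+B_j=0$ for $j=1,2$. Hence, for $i,j\le2$,
$$
\int_0^1B_i^T(B_j+\chi_j')\,dz=-\int_0^1B_i^T\chi_j\,dz=\delta_{ij}\,2\,\mathrm{Re}\,\frac{H_j}{1+i\kappa_j}=\delta_{ij}\Big(\frac2{\kappa_j}\,\mathrm{Id}+K_j\Big).
$$
The homogenized blocks with exactly one index equal to $3$ are the means of $B_j^T$ and $-\chi_j$, which vanish. So the homogenized matrix is $A(y_1)$.

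The matrices $A_n(y,s)=\mathcal M(y_1,ny_3-n^2s)$, $n\in\mathbb N$, are smooth and symmetric, and satisfy \eqref{ell} with one constant $\mu$. Let $u_{\e,n}$ be the corresponding solutions with source $F$. For fixed $\e$, the qualitative homogenization theorem for locally periodic coefficients (see \cite[Chapter 2]{BLP} and \cite{XuY}) gives $u_{\e,n}\to u_\e$ weakly in $L^2(\Omega_T)$ as $n\to\infty$.

If (ii) were false, we would have
$$
\|u_{\e,n}-u_{\e',n}\|_{L^2(\Omega_T)}\le C(\e^\sigma+\e'^\sigma)\qquad\text{for all }n,\e,\e' .
$$
Letting $n\to\infty$ and then $\e'\to0$ gives $\|u_\e-u_0\|_{L^2(\Omega_T)}\le C\e^\sigma$. This contradicts \eqref{lower2}, because $2\alpha<\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP} A. Bensoussan, J.-L. Lions, and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{CMM} R. Coifman, A. McIntosh, and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. \textbf{116} (1982), 361--387.

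\bibitem{Dah} B. Dahlberg, \emph{Poisson semigroups and singular integrals}, Proc. Amer. Math. Soc. \textbf{97} (1986), 41--48.

\bibitem{DKPV} B. Dahlberg, C. Kenig, J. Pipher, and G. Verchota, \emph{Area integral estimates for higher order elliptic equations and systems}, Ann. Inst. Fourier \textbf{47} (1997), 1425--1461.

\bibitem{DKV} B. Dahlberg, C. Kenig, and G. Verchota, \emph{Boundary value problems for the systems of elastostatics in Lipschitz domains}, Duke Math. J. \textbf{57} (1988), 795--818.

\bibitem{EHT} M. Egert, R. Haller-Dintelmann, and P. Tolksdorf, \emph{The Kato square root problem for mixed boundary conditions}, J. Funct. Anal. \textbf{267} (2014), 1419--1461.

\bibitem{GS} J. Geng and Z. Shen, \emph{Convergence rates in parabolic homogenization with time-dependent periodic coefficients}, J. Funct. Anal. \textbf{272} (2017), 2092--2113; arXiv:1604.06735.

\bibitem{GX} J. Geng and Q. Xu, \emph{Sharp error estimates in stochastic homogenization of parabolic systems with time-dependent coefficients}, arXiv:2605.18201 (2026).

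\bibitem{HMMM} S. Hofmann, D. Mitrea, M. Mitrea, and A. Morris, \emph{$L^p$-square function estimates on spaces of homogeneous type and on uniformly rectifiable sets}, Mem. Amer. Math. Soc. \textbf{245} (2017).

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, \emph{Analysis in Banach Spaces, Volume I}, Springer, 2016.

\bibitem{Kap} S. Kaplan, \emph{Abstract boundary value problems for linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa \textbf{20} (1966), 395--419.

\bibitem{KLS} C. Kenig, F. Lin, and Z. Shen, \emph{Convergence rates in $L^2$ for elliptic homogenization problems}, Arch. Ration. Mech. Anal. \textbf{203} (2012), 1009--1036.

\bibitem{KMR} V. Kozlov, V. Maz'ya, and J. Rossmann, \emph{Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations}, Amer. Math. Soc., 2001.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Volume I}, Springer, 1972.

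\bibitem{MS} Yu. Meshkova and T. Suslina, \emph{Homogenization of initial boundary value problems for parabolic systems with periodic coefficients}, arXiv:1503.05892 (2015).

\bibitem{NX} W. Niu and Y. Xu, \emph{A refined convergence result in homogenization of second order parabolic systems}, J. Differential Equations \textbf{266} (2019), 8294--8319.

\bibitem{Shen} Z. Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE \textbf{10} (2017), 653--694.

\bibitem{Sus} T. Suslina, \emph{Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates}, Mathematika \textbf{59} (2013), 463--476.

\bibitem{XuQ} Q. Xu, \emph{Convergence rates for general elliptic homogenization problems in a bounded Lipschitz domain}, arXiv:1512.04632 (2015).

\bibitem{XZ} Q. Xu and S. Zhou, \emph{Quantitative estimates in homogenization of parabolic systems of elasticity in Lipschitz cylinders}, arXiv:1705.01479 (2017).

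\bibitem{XuY} Y. Xu, \emph{Convergence rates in homogenization of parabolic systems with locally periodic coefficients}, arXiv:2007.03853 (2020).

\end{thebibliography}

\end{document}
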